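# Statistical physics of learning in nonsmooth networks: The λ/m law of generalization

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Learning with a piecewise analytic network
2. Generalization ability
3. Configuration space near the teacher
4. Thermodynamics of the trained ensemble
5. Three examples
6. Appendix: Derivation of scale invariance
7. Summary

---

A network trained on $m$ examples is shown one more. How well does it predict the answer? In the Gibbs description of learning [1,2], the expected logarithmic error $E_G$ on the new example is given by the increment of the average free energy. Grant, Nestler, Şimşek and Solla [1] approximate this increment by a derivative with respect to $m$. For a linear map with $N$ weights and Gaussian noise of variance $1/(2\beta_0)$, they obtain at inverse temperature $\beta$

$$E_G=\frac{\beta}{2\beta_0}+\frac12\ln\frac{\pi}{\beta}+\frac{N}{2m}+O(1/m^2).\tag{1}$$

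Here we prove a law of this form for the exact increment. It covers networks of any depth built from ReLU, threshold or other piecewise analytic units, however degenerate the teacher. The law holds for error-free learning and at every $\beta<\beta_0$, and this threshold cannot be raised. At $\beta_0$ itself we need one additional condition.

## 1. Learning with a piecewise analytic network

Throughout, *subanalytic* means globally subanalytic: definable from polynomials and from analytic functions restricted to compact boxes. We assume the following.

- The input $x$ has a bounded positive subanalytic density on a bounded open set $\mathcal X\subset\mathbb R^d$.
- The prior $\rho_0$ has a subanalytic density on a bounded subset of $\mathbb R^N$.
- The network $(W,x)\mapsto f_W(x)\in\mathbb R^q$ and the teacher $f_0$ are bounded and subanalytic.

Every finite composition of affine maps, ReLUs, thresholds, max-pooling, tanh, GELU and softmax attention qualifies. So do uniform and truncated Gaussian densities. Inputs that are uniform on a sphere, or drawn from a finite set, are obtained by composing $f$ with a subanalytic map.

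Examples $\xi=(x,y)$ are independent. Each one multiplies the weight of $W$ by a masking factor $R_W(\xi)$. We consider both kinds of masking in [1].

### 1.1 Learning from noisy data

Let $y=f_0(x)+\eta$, where the noise is independent of $x$ and satisfies $\mathbb E e^{\theta\cdot\eta}\le e^{\sigma^2|\theta|^2/2}$ for all $\theta$. Put $\beta_0=1/(2\sigma^2)$, which is infinite if there is no noise. The likelihood is $P(y\mid x,W)=(\beta/\pi)^{q/2}e^{-\beta|y-f_W(x)|^2}$. Subtracting the teacher's error gives

$$h_W=f_W-f_0,\qquad \ell_W(\xi)=|h_W(x)|^2-2\eta\cdot h_W(x),\qquad R_W=e^{-\beta\ell_W}.$$

We set $E_\infty=\beta\,\mathbb E|\eta|^2+\frac q2\ln(\pi/\beta)$.

### 1.2 Error-free learning

Let the outputs take finitely many values, with $y=f_0(x)$ and $P(y\mid x,W)=1\{f_W(x)=y\}$. We set

$$h_W=1\{f_W\ne f_0\},\qquad R_W=1-h_W,\qquad E_\infty=0 .$$

## 2. Generalization ability

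In both cases define

$$L_W=\prod_{\mu=1}^mR_W(\xi^\mu),\qquad Z_m=\int L_W\,d\rho_0 ,$$

and let $\langle\cdot\rangle=\langle\cdot\rangle_m$ be the average over the Gibbs distribution $L_W\,d\rho_0/Z_m$. The generalization error on a new example is

$$E_G=-\mathbb E\ln\langle P(y\mid x,W)\rangle=E_\infty+g_m,\qquad g_m=-\mathbb E\ln\langle R(\xi)\rangle=\mathbb E\ln\frac{Z_m}{Z_{m+1}}.\tag{2}$$

What replaces the coefficient $N/2$ in (1)? Consider the prior volume of the networks close to the teacher:

$$K(W)=\mathbb E|h_W(x)|^2,\qquad V(\varepsilon)=\rho_0\{K\le\varepsilon\}.$$

We assume that $V(\varepsilon)>0$ for all $\varepsilon>0$, so that the teacher can be learned. We write $\|h\|_\infty$ for the supremum of $|h|$ over $\mathcal X$.

**Theorem.** *The limit $\lambda=\lim_{\varepsilon\to0}\ln V(\varepsilon)/\ln\varepsilon$ exists and is a nonnegative rational number. Consider the law*

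$$E_G=E_\infty+\frac{\lambda}{m}+o(1/m).\tag{3}$$

*(a) It holds for error-free learning.*

*(b) It holds for noisy data at every $0<\beta<\beta_0$.*

*(c) Suppose that for some $\alpha>0$ and all $\varepsilon>0$,*

$$\int_{K\le\varepsilon}\big(\|h_W\|_\infty^2/\varepsilon\big)^{\alpha}\,d\rho_0\le C\,V(\varepsilon).\tag{4}$$

*Then it holds for noisy data at every $0<\beta<\beta_0+\alpha/C_0$, where $C_0$ depends only on $f$, $f_0$ and $\sigma$.*

*(d) There is a ReLU network with Gaussian noise for which it fails at every $\beta>\beta_0$.*

Amari [3] obtained the law $N/m$ for regular noiseless classifiers, and Amari and Murata [4] obtained $N/2m$ for regular stochastic machines. The law $\lambda/m$ for singular machines, with $\lambda$ a volume exponent, is due to Watanabe [5]. His proof requires a log-likelihood that is analytic in the weights, which excludes ReLUs, thresholds and hard masking.

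For deep ReLU networks at $\beta_0$, Nagayasu and Watanabe [6] bound the free energy from above. This bounds $E_G$ only if $E_G$ is assumed to have an asymptotic expansion. Wang and Yang [7] bound the risk of Gibbs ensembles, including ReLU ones, by $O(\ln m/m)$ at small $\beta$. Parts (a) and (b) give the exact leading term without assuming regularity, analyticity or the existence of an expansion. Part (d) shows that the analytic theory does not carry over at all temperatures.

Below, $c$ and $C$ denote positive constants that do not depend on $m$, $\varepsilon$ or $W$. We write $\asymp$ for equality up to such factors.

## 3. Configuration space near the teacher

Take $n$ replicas $W_1,\dots,W_n$. We call $\Phi$ an *overlap* if

$$\Phi(W_1,\dots,W_n)=\mathbb E\,\gamma\big(h_{W_1}(x),\dots,h_{W_n}(x)\big),\qquad \gamma\in C^2,\quad\gamma(0)=0,\quad\nabla\gamma(0)=0 .$$

Since $h$ is bounded, $|\Phi|\le C\sum_iK(W_i)$.

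The function $K$ is an overlap. So is $\mathbb E\,\phi(R_{W_1},\dots,R_{W_n})-\phi(1,\dots,1)$, whenever $\phi$ is a polynomial or a $C^2$ function with bounded first and second derivatives. For noisy data we may also take $\phi=\prod_jR_{W_j}^{\,i\theta_j}$. Indeed, the average over $\eta$ can be differentiated twice in $h$, and its gradient at $h=0$ is proportional to $\mathbb E\eta=0$. For error-free learning, any function on $\{0,1\}^n$ that vanishes at $0$ is a polynomial in the squares $h_j^2$ with no constant term. In particular, for each positive integer $j$,

$$|\mathbb E R_W^j-1|\le C_jK(W),\qquad \mathbb E(R_W-1)^2\le CK(W).\tag{5}$$

Let $\nu_\varepsilon$ be the prior conditioned on $\{K\le\varepsilon\}$. The geometric fact behind the theorem is that this set looks the same at neighboring small scales.

**Proposition (scale invariance).** *There is a rational $\lambda\ge0$ such that $V(t\varepsilon)/V(\varepsilon)\to t^\lambda$ as $\varepsilon\to0$, for every $t>0$. There is also a $p$ such that*

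$$V(t\varepsilon)\le Ct^pV(\varepsilon)\qquad(t\ge1,\ \varepsilon>0).\tag{6}$$

*If $\Phi$ is a finite vector of overlaps and $\Psi$ is continuous, then uniformly for $\varepsilon/2\le\varepsilon'\le\varepsilon\to0$,*

$$\int\Psi(\Phi/\varepsilon)\,d\nu_\varepsilon^{\otimes n}-\int\Psi(\Phi/\varepsilon')\,d\nu_{\varepsilon'}^{\otimes n}\longrightarrow0 .\tag{7}$$

The derivation is in the Appendix. The first assertion implies that $\ln V(\varepsilon)/\ln\varepsilon\to\lambda$.

## 4. Thermodynamics of the trained ensemble

Write $V_m=V(1/m)$. We will show that doubling $m$ lowers $\mathbb E\ln Z_m$ by $\lambda\ln2+o(1)$, and that $mg_m$ is almost constant between $m$ and $2m$. These two facts give (3).

### 4.1 Confinement near the teacher

We first show that in cases (a)–(c) there are $c>0$ and $0<\kappa\le1$ with

$$\sup_m\mathbb E\,T_m^\kappa<\infty,\qquad T_m=\frac1{V_m}\int e^{cmK}L_W\,d\rho_0 .\tag{8}$$

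This is the only step that restricts the temperature.

For error-free learning, $\mathbb ER_W=1-K$. For noisy data,

$$\mathbb E_\eta R_W\le\exp\big(-\beta(1-\beta/\beta_0)|h_W|^2\big),$$

which is the usual annealed bound for tempered posteriors [8]. In cases (a) and (b) we therefore have $\mathbb EL_W\le e^{-2cmK}$ for some $c>0$. By (6),

$$\mathbb ET_m\le\sum_{j\ge1}e^{-c(j-1)}V(j/m)/V_m\le C .$$

For case (c) we use an offset bound in the spirit of [9]. There is a random variable $S\ge0$, with exponential tails uniformly in $m$, such that for all $W$

$$-\sum_\mu\ell_W(\xi^\mu)\le C_0\ln\big(2+m\|h_W\|_\infty^2\big)+S.\tag{9}$$

To prove this, fix the inputs and put $v_W=(h_W(x^\mu))_\mu$ and $\eta=(\eta^\mu)_\mu$. The left side is $2\eta\cdot v_W-|v_W|^2$. Subanalytic families have finite VC dimension [10, Ch. 5]. Hence, for $j\ge1$ and $r\le1$, the set $\{v_W:m\|h_W\|_\infty^2\le2^j\}$ is covered by $(2^j/r)^C$ Euclidean balls of radius $r$ [11, Thm. 2.6.7].

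Take a net of radius $1$, which has at most $e^{Cj}$ points. If $v$ is within distance $1$ of the net point $v'$, then

$$2\eta\cdot v-|v|^2\le\big(2\eta\cdot v'-\tfrac12|v'|^2\big)+1+2\eta\cdot(v-v').$$

The first term exceeds $\tau$ with probability at most $e^{-\tau/4\sigma^2}$. By Dudley's tail bound [12, Thm. 8.1.6], the supremum of the last term over the ball exceeds $C(\sqrt j+\sqrt\tau)$ with probability at most $2e^{-\tau}$. A union bound over the net shows that the supremum of $2\eta\cdot v-|v|^2$ over the $j$th set exceeds $C(j+\tau)$ with probability at most $3e^{-j-\tau}$. Summing over $j$ gives (9).

Now write $\beta=\beta_1+\delta$ with $0<\beta_1<\beta_0$ and $0<\delta\le\alpha/C_0$. By (9),

$$L_W\le e^{\delta S}\,(2+m\|h_W\|^2_\infty)^\alpha\,L_W^{(\beta_1)},$$

where $L_W^{(\beta_1)}$ is the weight at inverse temperature $\beta_1$. Choose $c$ from the annealed bound at $\beta_1$. Then $T_m\le e^{\delta S}T_m'$, and (4) and (6) give $\mathbb ET'_m\le C\sum_je^{-cj}j^{\alpha+p}$. The Cauchy–Schwarz inequality yields (8) for small $\kappa$.

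### 4.2 Bounds on the partition function

Let $0<\delta\le1$ and $\nu=\nu_{\delta/m}$. On $\{K\le\delta/m\}$, (5) gives

$$\mathbb E(L_W-1)^2=(\mathbb ER_W^2)^m-2(\mathbb ER_W)^m+1\le C\delta .$$

By Markov's inequality, the event $\mathcal G_1=\{\nu(L<\frac12)\le\frac14\}$ has probability at least $1-C\delta$. On this event, $Z_m\ge\frac38V(\delta/m)\ge c\delta^pV_m$. In the other direction, $Z_m\le T_mV_m$ always. Thus $\ln(Z_m/V_m)$ has exponential tails, uniformly in $m$.

The same then holds for $\ln\langle e^{cmK}\rangle=\ln(T_mV_m/Z_m)$. Since $(1+\ln u)^2$ is concave for $u\ge1$, Jensen's inequality gives

$$\mathbb E\ln^2(Z_m/V_m)\le C,\qquad\mathbb E\langle(mK)^2\rangle\le C.\tag{10}$$

Can a single new example remove almost all of the ensemble? Define

$$\mathcal G=\mathcal G_1\cap\{T_m\le1/\delta\},\qquad\mathcal B=\{\xi:\nu(R(\xi)<\tfrac12)>\tfrac14\}.$$

By (8) and (5), $\mathbb P(\mathcal G^c)\le C\delta^\kappa$ and $\mathbb P(\mathcal B)\le C\delta/m$. If $\mathcal G$ occurs and $\xi\notin\mathcal B$, then $Z_{m+1}\ge V(\delta/m)/8$, so $\langle R\rangle\ge c\delta^{p+1}$.

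For any training set, (5) also gives $\mathbb P_\xi(\langle R\rangle<\frac12)\le C\langle K\rangle$. Therefore, for small $\delta$,

$$m\,\mathbb P(\langle R\rangle<c\delta^{p+1})\le C\delta+C\,\mathbb E\big[\langle mK\rangle1_{\mathcal G^c}\big]\le C\delta^{\kappa/2}.$$

For all small $u$, uniformly in $m$, this gives

$$m\,\mathbb P(\langle R\rangle<u)\le Cu^{c}.\tag{11}$$

### 4.3 Changing the number of examples

Let $\Gamma$ be an overlap of $r$ replicas, and let $\langle\Gamma\rangle$ be its average over independent Gibbs samples. We claim that, uniformly for $m\le m'\le2m$ as $m\to\infty$,

$$\mathbb E\ln\frac{Z_m}{V_m}-\mathbb E\ln\frac{Z_{m'}}{V_{m'}}\to0,\qquad\mathbb E\langle m\Gamma\rangle_m-\mathbb E\langle m'\Gamma\rangle_{m'}\to0.\tag{12}$$

Fix any sequence of such pairs $(m,m')$. Say that two tight sequences of random vectors *merge* if the difference of their expectations tends to zero for every bounded continuous test function. It is enough to check this for characteristic functions. Put

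$$X_m=\frac{Z_m}{V_m},\qquad Y_m=\frac1{V_m^r}\int m\Gamma\prod_{i=1}^rL_{W_i}\,d\rho_0^{\otimes r},$$

so that $\langle m\Gamma\rangle=Y_m/X_m^r$. By (10), both $\ln X_m$ and $Y_m/X_m^r$ are bounded in $L^2$. It therefore suffices to show that $(X_m,Y_m)$ merges with $(X_{m'},Y_{m'})$. We reduce this to finitely many replicas, a device familiar from spin glasses [13].

First restrict every integration to $\{mK\le A\}$. This changes $X_m$ by at most $X_m\langle mK\rangle/A$, and $Y_m$ by at most $CX_m^r\langle(mK)^2\rangle/A$. Both errors tend to zero in probability as $A\to\infty$, uniformly in $m$.

Next draw $W_1,\dots,W_n$ independently from $\nu_{A/m}$, independently of the data, and divide them into blocks of size $r$. Replace the two restricted integrals by the corresponding sample averages, over replicas and over blocks. By (5), every moment of $L_W$ is bounded on $\{mK\le A\}$. The errors are thus $O(n^{-1/2})$ in $L^2$ for fixed $A$, uniformly in $m$. The prefactors are powers of $V(A/m)/V_m$, which tends to $A^\lambda$.

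It remains to prove merging, for fixed $A$ and $n$, of the vector formed by the $L_{W_j}$ and the block values of $m\Gamma$. For noisy data, the variables $\ln L_{W_j}$ have bounded means and variances, and

$$\mathbb E\Big[e^{i\sum_j\theta_j\ln L_{W_j}}\,\Big|\,W_1,\dots,W_n\Big]=(1+\Phi_\theta)^m=e^{m\Phi_\theta}+O(1/m),$$

where $\Phi_\theta$ is an overlap. For error-free learning, $e^{i\sum_j\theta_jL_{W_j}}$ is a linear combination of products $\prod_{j\in I}L_{W_j}$, whose conditional means have the same form.

In both cases the joint characteristic function equals $\int\Psi(m\Phi)\,d\nu_{A/m}^{\otimes n}+o(1)$, with $\Psi$ continuous and $\Phi$ a vector of overlaps. Equation (7) now gives merging, and (12) follows.

### 4.4 From the free energy to its increment

Fix a small $u>0$. Let $\phi(t)=-\ln t$ for $t\ge u$, and continue $\phi$ to $[0,u]$ by its second-order Taylor polynomial at $u$. Then $|\phi''|\le u^{-2}$, and $0\le-\ln t-\phi(t)\le\ln(u/t)$ for $t<u$. By (11),

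$$m\,\big|g_m-\mathbb E\phi(\langle R\rangle)\big|\le m\int_0^u\mathbb P(\langle R\rangle<t)\,\frac{dt}t\le Cu^c .$$

The function $\Gamma=\mathbb E_\xi\,\phi\big(r^{-1}\sum_{i\le r}R_{W_i}(\xi)\big)$ is an overlap. Expanding $\phi$ about $\langle R\rangle$ gives

$$\big|\langle\Gamma\rangle-\mathbb E_\xi\phi(\langle R\rangle)\big|\le\frac{\mathbb E_\xi\langle(R-1)^2\rangle}{2u^2r}\le\frac{C\langle K\rangle}{u^2r}.$$

Hence $|mg_m-\mathbb E\langle m\Gamma\rangle|\le Cu^c+C/(u^2r)$ for all $m$. In particular, $mg_m$ is bounded. Taking $u$ small and then $r$ large, the second limit in (12) gives

$$\max_{m\le m'\le2m}|mg_m-m'g_{m'}|\to0 .$$

We can now evaluate one sum in two ways. The last display gives

$$\sum_{j=m}^{2m-1}g_j=mg_m\ln2+o(1).$$

On the other hand, (2) and the first limit in (12) give

$$\sum_{j=m}^{2m-1}g_j=\mathbb E\ln\frac{Z_m}{Z_{2m}}=\ln\frac{V_m}{V_{2m}}+o(1)=\lambda\ln2+o(1).$$

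Thus $mg_m\to\lambda$, which proves parts (a)–(c). ∎

### 4.5 The learning error

Can $\lambda$ be read off from ordinary errors? For noisy data, let $E_L$ and $E_T$ be the expected mean squared errors of one Gibbs sample on the training set and on a new example. Suppose that $\|h_W\|_\infty\to0$ as $K(W)\to0$. This holds for Lipschitz networks and teachers when $\mathcal X$ is convex and the input density is bounded below. Then, in cases (b) and (c),

$$E_L+E_T=2\,\mathbb E|\eta|^2+\frac{2\lambda}{\beta m}+o(1/m).\tag{13}$$

For analytic networks this relation is due to Watanabe [5].

To derive (13), put $\psi(t)=-\ln\langle e^{-t\ell(\xi)}\rangle_m$ for a new example $\xi$. Then $\psi(0)=0$, and by exchangeability of the examples,

$$\mathbb E\psi(\beta)=g_m,\qquad\mathbb E\psi'(0)=E_T(m)-\mathbb E|\eta|^2,\qquad\mathbb E\psi'(\beta)=E_L(m+1)-\mathbb E|\eta|^2.$$

Since $|\ell|\le C(1+|\eta|)|h|$, the third cumulant satisfies $\mathbb E_\xi|\psi'''|\le C\langle K\|h\|_\infty\rangle$ on $[0,\beta]$. By (10), its expectation is $o(1/m)$. The trapezoidal rule therefore gives

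$$g_m=\tfrac\beta2\,\mathbb E[\psi'(0)+\psi'(\beta)]+o(1/m).$$

Finally, (12) with $\Gamma=K$ lets us replace $E_T(m)$ by $E_T(m+1)$, and (13) follows.

## 5. Three examples

### 5.1 Analytic maps: All temperatures

Suppose that $f$ and $f_0$ are analytic near the closures of their domains. Then $\|h_W\|_\infty^2\le CK(W)$. Otherwise the ratio of the two sides, which is subanalytic, would diverge along an analytic arc $W(t)$, by curve selection. But on such an arc $h_{W(t)}=t^j(h_j+O(t))$ uniformly on $\mathcal X$, with $h_j$ continuous and not identically zero. The ratio therefore stays bounded.

Condition (4) thus holds for every $\alpha$, and we recover Watanabe's law for these networks at every $\beta$. For the linear map with a prior density that is positive and continuous at the teacher, $\lambda=N/2$. This gives (1) through order $1/m$, for bounded inputs and weights.

### 5.2 One hidden layer of ReLUs: The Bayes temperature

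Let $f_W(x)=\sum_{j\le H}c_j(w_j\cdot x+b_j)_+$, with a uniform prior on a cube centered at $0$. Let $\mathcal X$ be convex, with input density bounded below. The teacher has $H_0\le H$ units with weights inside the cube, nonzero $c_j$, and distinct hyperplanes that meet $\mathcal X$. We verify (4).

Put $n_0=(d+1)H_0$. As in [6], the extra units are silent on an open set of weights. For the other units, let $c_j$ vary near the teacher's value, and keep $(w_j,b_j)$ within $c\sqrt\varepsilon$ of the correspondingly rescaled teacher weights. This gives $V(\varepsilon)\ge c\varepsilon^{n_0/2}$ for small $\varepsilon$.

At any zero of $K$, each teacher hyperplane belongs to some student unit with $c_j\neq0$. Select one such unit for each hyperplane. Let $u\in\mathbb R^{n_0}$ collect their parameters $(w_j,b_j)$, and let $v$ collect all other parameters.

The derivatives $c_j(x,1)1\{w_j\cdot x+b_j>0\}$ depend continuously on $W$ in $L^2$ near this zero. They are linearly independent, because the hyperplanes are distinct. On a small closed box we therefore have $\|h_{u,v}-h_{u',v}\|_2\ge c|u-u'|$. Each slice $\{u:K(u,v)\le\varepsilon\}$ then has diameter $O(\sqrt\varepsilon)$ and volume $O(\varepsilon^{n_0/2})$.

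Let $M(v)=\min_u\|h_{u,v}\|_\infty$, a subanalytic function. There are two kinds of slices.

- If $M(v)=0$, then $\|h\|_\infty\le C\sqrt\varepsilon$ on the slice, since $f$ is Lipschitz in $W$.
- If $M(v)>0$, the slice is empty unless $M(v)\le C\varepsilon^{1/(d+2)}$, since $h$ is Lipschitz in $x$. By rectilinearization (Section 6), these $v$ have volume $O(\varepsilon^\alpha)$ for some $\alpha>0$.

Both kinds contribute $O(\varepsilon^{n_0/2})$ to the integral in (4). Finitely many boxes cover a neighborhood of the zeros of $K$, so (4) holds and $\lambda=n_0/2$. The law (3) therefore holds at $\beta_0$ for every width $H$.

### 5.3 A movable bump: Overfitting beyond $\beta_0$

Let $x$ be uniform on $(0,1)$ and $(b,w)$ uniform on $[0,1]^2$. Take Gaussian noise of variance $\sigma^2$, the teacher $f_0=0$, and

$$f_{b,w}(x)=\big(w-(x-b)_+-(b-x)_+\big)_+ .$$

Here $K\asymp w^3$, so $\lambda=1/3$. Narrow bumps at different positions see independent noise, like the states of Derrida's random energy model [14].

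Put $w_m=(\sigma^2\ln m/m)^{1/3}$ and $A=\frac23mw_m^3=\frac23\sigma^2\ln m$. Choose $J=\lfloor1/(4w_m)\rfloor$ disjoint intervals of length $4w_m$, with centers $b_i$. Let $B_i$ be the square of half-side $w_m/\ln m$ about $(b_i,w_m)$. Its prior mass is $m^{-2/3+o(1)}$.

Recall the vectors $v_W$ from Section 4.1. By Bernstein's inequality, outside an input event of probability at most $e^{-\sqrt m}$ for large $m$, every interval contains at most $5mw_m$ inputs and $|v_{b_i,w_m}|^2=(1+o(1))A$. It follows that $|v_W-v_{b_i,w_m}|=o(\sqrt A)$ throughout $B_i$.

Let $\bar v_i$ be the average of $v_W$ over $B_i$. Jensen's inequality gives

$$\ln Z_m\ge-\tfrac23\ln m+\beta\big(2\max_i\eta\cdot\bar v_i-A\big)-o(\ln m).$$

Given the inputs, the $\eta\cdot\bar v_i$ are independent Gaussians of variance $(1+o(1))\sigma^2A$. Their expected maximum is $(1+o(1))\sigma\sqrt{2A\ln J}=(1+o(1))A$. On the exceptional event, Jensen's inequality gives $\mathbb E_\eta\ln Z_m\ge-\beta m$, a negligible contribution.

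Since $\beta A=(\beta/3\beta_0)\ln m$ and $-\mathbb E\ln Z_m=\sum_{j<m}g_j$, we conclude that

$$\liminf_{m\to\infty}mg_m\le\frac13\Big(2-\frac\beta{\beta_0}\Big).$$

The right side is smaller than $\lambda$ whenever $\beta>\beta_0$. This proves part (d). ∎

## 6. Appendix: Derivation of scale invariance

We use three published results.

*Preparation* [15]. Given finitely many subanalytic functions of $(w,t)\in\mathbb R^n\times\mathbb R$, there is a finite partition into subanalytic cells with the following property. On each cell with open fibers in $t$, there is a subanalytic $\vartheta(w)$ such that $t-\vartheta$ has a constant nonzero sign. Each function has the form $A(w)|t-\vartheta(w)|^{r}U$ there, with $A$ subanalytic, $r$ rational and $U\asymp1$.

*Rectilinearization* [16, Thm. 1.5]. Given finitely many subanalytic functions on a subset of $\mathbb R^N$, that set is, up to a null set, a finite disjoint union of charts. Each chart is a subanalytic diffeomorphic image of $B\times(0,1)^{N-l}$, where $B$ is open with compact closure in $(0,1]^l$. In the chart, each function and the Jacobian either vanish or have absolute value $\asymp$ a monomial with rational exponents.

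*Integration* [17]. The integral of a bounded subanalytic family over a bounded domain is a polynomial in subanalytic functions of the parameters and their logarithms. It is therefore *definable*, by which we mean definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [18].

We also use the standard properties of o-minimal structures: monotonicity, definable choice and uniform finiteness [10].

If $\rho_0\{K=0\}>0$, then $\nu_\varepsilon\{K>0\}\to0$ and the Proposition holds with $\lambda=0$. From now on we assume $\rho_0\{K=0\}=0$.

### 6.1 The shape of the error surface

Call a function *elementary* if it is a finite sum of terms $A\prod_j(1+|\ln B_j|)$, with $A\ge0$ and $B_j>0$ subanalytic. We claim that $K$ is $\asymp$ an elementary function. Its integrand is elementary, so it suffices to integrate one input coordinate $t$ at a time.

Prepare $A$ and the $B_j$, and substitute $z=\ln|t-\vartheta|$. Up to constants and an elementary factor independent of $t$, each term on each cell becomes

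$$I=\int_{z_-}^{z_+}e^{rz}\prod_j(1+|z-c_j|)\,dz .$$

Here $r$ is rational, $e^{z_\pm}$ and $e^{c_j}$ are subanalytic, and $z_+$ is finite. All partial integrals are finite, so $z_-$ is finite when $r\le0$. Put $\Delta=1-e^{z_--z_+}\asymp\min(1,z_+-z_-)$.

If $r\ne0$, let $z_*$ be the endpoint at which $e^{rz}$ is largest. Each factor $1+|z-c_j|$ is within a factor $1+|z-z_*|$ of its value at $z_*$. Hence

$$I\asymp\Delta\,e^{rz_*}\prod_j(1+|z_*-c_j|).$$

If $r=0$, then

$$I\asymp\Delta\,(1+z_+-z_-)\prod_j(1+|z_--c_j|+|z_+-c_j|).$$

The upper bound is immediate. For the lower bound, at least half of the interval lies at distance at least $c(z_+-z_-)$ from every $c_j$, and there $|z_\pm-c_j|\le C|z-c_j|$. Both expressions for $I$ are $\asymp$ elementary functions, which proves the claim.

### 6.2 Logarithmic coordinates

Rectilinearize the prior density together with all the functions $A$ and $B_j$. In each chart replace the coordinates $u_j$ by $z_j=-\ln u_j$. The domain becomes $D=D'\times(0,\infty)^{N-l}$, with $D'$ bounded and open. On $D$ we have $d\rho_0=\theta(z)e^{-a\cdot z}dz$ and $K=e^{-\Lambda(z)}$, where $\theta\asymp1$ and $\Lambda=\tilde\Lambda+O(1)$ with

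$$\tilde\Lambda(z)=-\ln\sum_ie^{-k_i\cdot z}\prod_j(1+|b_{ij}\cdot z|).$$

The vectors $a$, $k_i$ and $b_{ij}$ are rational. Since the first $l$ coordinates are bounded, we may take those components to be $1$ in $a$ and $0$ in $k_i$ and $b_{ij}$. The other components of $a$ are positive, because the prior is integrable.

Outside $D$ put $\theta=0$ and $\Lambda=\tilde\Lambda$. Both functions are definable, and $\tilde\Lambda$ is Lipschitz. With $k(z)=\min_ik_i\cdot z$,

$$k(z)-C\ln(2+|z|)\le\tilde\Lambda(z)\le k(z).$$

If $k\le0$ on the positive orthant, then $K$ is bounded below on the chart, and we discard it. For each remaining chart consider the linear program

$$\min\{a\cdot z:\ z\ge0,\ k(z)\ge1\}.$$

Its value is a positive rational number. Let $\lambda$ be the smallest of these values. On the orthant of every remaining chart,

$$a\cdot z\ge\lambda\,(\Lambda(z)-C).\tag{14}$$

Put $\tilde V(s)=\int_{z\ge0}e^{-a\cdot z}1\{\tilde\Lambda\ge s\}\,dz$. The chart contributes between $c\tilde V(s+C)$ and $C\tilde V(s-C)$ to $V(e^{-s})$.

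Let $z^*$ solve the chart's linear program. Translation by $\tau z^*$ maps the orthant into itself, multiplies $e^{-a\cdot z}$ by a constant, and raises $\tilde\Lambda$ by at least $\tau-C\ln(2+\tau)$. A large fixed $\tau$ gives $\tilde V(s+1)\ge c\tilde V(s)$, which proves (6).

In a chart attaining $\lambda$, integrate over a unit cube at $(s+C\ln s)z^*$. For large $s$ this gives

$$V(e^{-s})\ge s^{-C}e^{-\lambda s}.\tag{15}$$

### 6.3 Homogeneity at infinity

**Lemma.** *Let $G$ be a definable function on $\mathbb R^n$ with $|G(z)-G(z')|\le C(1+|z-z'|)$, and fix $B>0$. As $|Z|\to\infty$, uniformly for $|r-1|\le B/|Z|$,*

$$\int_{Z+[0,1]^n}|G(rw)-rG(w)|\,dw\to0 .$$

*Proof.* The integrand is uniformly bounded. If the claim fails, there are pairs $(Z,r)$ with $|Z|$ arbitrarily large for which the integrand exceeds a fixed $\delta>0$ on a set $E_0$ of volume at least $\delta$.

Each such set contains a cube of a fixed side $\varrho>0$. To see this, put $E_j=\{w:w+[0,\varrho]e_j\subset E_{j-1}\}$ for $j=1,\dots,n$. These sets belong to definable families, so they meet each line in a bounded number of intervals. Each step therefore loses volume at most $C\varrho$, and $E_n$ is nonempty for small $\varrho$.

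Containing such a cube is a definable condition on $(Z,r)$. It thus holds along a definable curve $(Z(\tau),r(\tau))$ with $|Z(\tau)|=\tau\to\infty$. Along this curve the integral is at least $\delta\varrho^n$.

Bounded definable functions of $\tau$ converge, so the following limits exist:

$$Z/\tau\to e,\qquad G(Z)/\tau\to b,\qquad(r-1)\tau\to\zeta,\qquad G_\tau(w):=G(Z+w)-G(Z)\to G_\infty(w).$$

The last convergence is pointwise and locally bounded, so it holds in $L^1_{\rm loc}$. The derivatives of $Z(\tau)$ and $G(Z(\tau))$ are definable and have limits as well, which must be $e$ and $b$. Hence

$$Z(\tau+\zeta)-Z(\tau)\to\zeta e,\qquad G(Z(\tau+\zeta))-G(Z(\tau))\to\zeta b .$$

Comparing the limits of $G_{\tau+\zeta}$ and $G_\tau$ gives $G_\infty(w+\zeta e)=G_\infty(w)+\zeta b$ almost everywhere. But

$$G(r(Z+w))-rG(Z+w)=G_\tau\big(rw+(r-1)Z\big)-rG_\tau(w)-(r-1)G(Z).$$

The right side converges in $L^1_{\rm loc}$ to $G_\infty(w+\zeta e)-G_\infty(w)-\zeta b=0$. This contradicts the lower bound on the integral. ∎

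### 6.4 Dilating all replicas together

Include $K(W_1),\dots,K(W_n)$ among the components of $\Phi$. Let $\Psi$ be continuous with compact support, and put $I(\varepsilon)=\int\Psi(\Phi/\varepsilon)\,d\rho_0^{\otimes n}$. We show that, uniformly for $\frac12\le t\le1$,

$$I(t\varepsilon)=t^{n\lambda}I(\varepsilon)+o(V(\varepsilon)^n).\tag{16}$$

By polynomial approximation of $\gamma$ in $C^2$, every overlap is within $\delta\sum_iK(W_i)$ of a definable one, for any $\delta>0$. In view of (6), we may therefore assume that $\Phi$ is definable and $\Psi$ is Lipschitz.

Fix a product of $n$ charts, with coordinates $Z=(z_1,\dots,z_n)$. Each $z_i$ carries the $a$, $\theta$ and $\Lambda$ of its own chart. Put $\varepsilon=e^{-s}$ and $t\varepsilon=e^{-rs}$, so that $0\le r-1\le(\ln2)/s$.

The contribution to $I(\varepsilon)$ has the form $\int_{Z\ge0}H_s(Z)e^{-a\cdot Z}dZ$. Here $H_s$ is a fixed bounded Lipschitz function of the quantities

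$$\theta(z_i),\qquad\Lambda(z_i)-s,\qquad\hat\Phi=\Phi\Big/\sum_iK(W_i),$$

where the bounded function $\hat\Phi$ is extended by zero outside the charts. Moreover, $H_s$ vanishes unless $\Lambda(z_i)\ge s-C$ for every $i$. After the substitution $Z\mapsto rZ$, the contribution to $I(t\varepsilon)$ is

$$r^{nN}\int_{Z\ge0}H_{rs}(rZ)\,e^{-ra\cdot Z}\,dZ .$$

By (14), both integrands vanish unless $a\cdot z_i\ge\lambda s-C$ for all $i$. Tile the orthant by unit cubes. The cubes on which some $a\cdot z_i$ exceeds $\lambda s+\sqrt s$ contribute at most $s^Ce^{-n\lambda s-\sqrt s}$ in total. By (15), this is $o(V(\varepsilon)^n)$.

Consider any other cube on which either integrand is not identically zero. There $|Z|\asymp s$, so $|rZ-Z|=O(1)$. Throughout the cube,

$$a\cdot z_i=\lambda s+O(\sqrt s),\qquad s-C\le\Lambda(z_i)\le s+O(\sqrt s).$$

It follows that $e^{-ra\cdot Z}=(t^{n\lambda}+o(1))e^{-a\cdot Z}$ and $r\Lambda(z_i)-rs=\Lambda(z_i)-s+o(1)$. Apply the Lemma to $\theta(z_i)$, $\Lambda(z_i)$ and the components of $\hat\Phi$, as functions of $Z$. Uniformly over these cubes, it gives

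$$\int_{\rm cube}|H_{rs}(rZ)-H_s(Z)|\,dZ=o(1).$$

The weight $e^{-a\cdot Z}$ varies by a bounded factor on each cube. The total weight of these cubes is at most $\prod_i\tilde V(s-C)=O(V(\varepsilon)^n)$. Summing over cubes and charts proves (16).

Now take $n=1$ and $\Phi=K$, and let $\Psi$ lie between the indicators of $[0,1]$ and $[0,1+\delta]$ on $[0,\infty)$. Then $I(\varepsilon/(1+\delta))\le V(\varepsilon)\le I(\varepsilon)$. By (16), $I(t\varepsilon)/I(\varepsilon)\to t^\lambda$ for $\frac12\le t\le1$, and hence for all $t>0$. Letting $\delta\to0$ gives $V(t\varepsilon)/V(\varepsilon)\to t^\lambda$. The convergence is locally uniform in $t$, because $V$ is monotone.

In particular, the layer $\varepsilon<K\le(1+\delta)\varepsilon$ has mass $((1+\delta)^\lambda-1+o(1))V(\varepsilon)$. Continuous cutoffs in (16) can therefore be replaced by $\prod_i1\{K(W_i)\le\varepsilon\}$. Normalizing gives (7) and completes the derivation of the Proposition. ∎

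## 7. Summary

- For every piecewise analytic network with bounded inputs and weights as in Section 1, the generalization error approaches its limit as $\lambda/m$. This holds for error-free learning and at every $\beta<\beta_0$. The rational number $\lambda$ is the volume exponent of the prior near the teacher.
- The increment of the free energy agrees with the derivative of $\lambda\ln m$ because the joint geometry of any finite number of replicas is asymptotically scale invariant. For Lipschitz networks, the same exponent fixes the sum of the learning and test errors.
- The threshold $\beta_0$ is sharp: a ReLU network with two parameters violates the law at every lower temperature.
- At $\beta=\beta_0$ the law is proved under condition (4), which covers analytic networks and the overparametrized ReLU networks of Section 5.2. Whether it holds at $\beta_0$ for every network is left open, as is the extension to unbounded inputs and weights.
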